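\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem (A)}
\newtheorem*{ThB}{Theorem (B)}
\newtheorem*{ThC}{Theorem (C)}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Par}[Prop]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ger}{\mathfrak}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\sdim}{sdim}

\title{Chevalley's restriction theorem\\ for symmetric superpairs of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\ger g,\ger k)$ be a reductive symmetric superpair, not necessarily of even type. Let $\ger a\subset\ger p_0$ be a Cartan subspace and $\ger c$ its centraliser in $\ger p$. We prove that restriction identifies $S(\ger p^*)^{\ger k}$ with the largest space of normaliser-invariant polynomials on $\ger c$ that is stable under the radial part of the Laplacian. This amounts to finitely many explicit conditions on each wall, with a sharp bound on their number.

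We also determine the restriction to $\ger a$. Its image is described by the same conditions as in even type. Its kernel is the nilradical, and vanishes only in even type.
\end{abstract}

\section{Introduction}

The invariant polynomials on the tangent space of a symmetric superspace are the symbols of its invariant differential operators. Alldridge, Hilgert and Zirnbauer \cite{AHZ} described them by restriction to a Cartan subspace, for pairs of \emph{even type}. This hypothesis excludes natural examples, such as the Grassmannian pairs $(\ger{gl}(p+q|r+s),\ger{gl}(p|r)\oplus\ger{gl}(q|s))$ with $(p-q)(r-s)<0$. The purpose of this paper is to remove it.

Our assumptions are the following. Let $\ger g$ be a finite-dimensional complex Lie superalgebra which is semi-simple as a $\ger g_0$-module, with a non-degenerate even invariant supersymmetric form $b$. Let $\theta$ be an involution preserving $b$, with eigenspace decomposition $\ger g=\ger k\oplus\ger p$. We call $(\ger g,\ger k)$ a \emph{reductive symmetric superpair}. (Unlike \cite{AHZ}, we allow the centre to have an odd part.) Let $\ger a\subset\ger p_0$ be a Cartan subspace of $(\ger g_0,\ger k_0)$, and put
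\[
\ger c=\ger z_{\ger p}(\ger a)=\ger a\oplus\ger c_1 .
\]
Even type means $\ger c_1=0$. Let $N$ be the normaliser of $\ger a$ in the simply connected group with Lie algebra $\ger k_0$. It acts on $\ger c$, and it acts on $\ger a$ through the Weyl group $W$ of $\ger g_0:\ger a$.

A \emph{wall} is the kernel $H=\ker\lambda$ of a root $\lambda$ of $\ger g:\ger a$. Let $V_H$ be the sum of the root spaces for all roots with kernel $H$, and set
\[
n_H=\tfrac14\dim(V_H)_1,\qquad J_H(z)=\Ber\bigl(\ad z:V_H\cap\ger k\to V_H\cap\ger p\bigr)\quad(z\in\ger c).
\]
If $\pm\lambda$ are the only odd roots with kernel $H$, then $n_H$ is half the odd multiplicity of $\lambda$. Using the Laplacian $\Delta_{\ger c}$ and the gradient $\nabla$ defined by $b$, we form the differential operators
\[
L_H=\Delta_{\ger c}+\nabla\log J_H,\qquad L=\Delta_{\ger c}+\sum\nolimits_H\nabla\log J_H
\]
on $\ger c$. They have rational coefficients, and $L$ is the radial part of the Laplacian of $\ger p$.

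\begin{ThA}
The restriction map $S(\ger p^*)^{\ger k}\to S(\ger c^*)$ is injective. Its image $I(\ger c^*)$ consists of those $f\in S(\ger c^*)^N$ for which $L^jf$ is a polynomial for $1\le j\le\max_Hn_H$. In particular, $I(\ger c^*)$ is the largest $L$-stable subspace of $S(\ger c^*)^N$.
\end{ThA}

The condition can be made explicit on each wall. Call $H$ \emph{odd} if $V_H$ is purely odd, and \emph{even} otherwise. Call $H$ \emph{critical} if $[\ger c_1,V_H]\ne0$. Critical walls are even, and do not occur in even type. Let $A_\lambda\in\ger a$ be the vector dual to $\lambda$, and put $T_\lambda=\lambda^{-1}\partial(A_\lambda)$.

\begin{ThB}
We have $I(\ger c^*)=\bigcap_HI_H$, where $I_H$ is the set of $f\in S(\ger c^*)^N$ such that $L_H^jf$ is a polynomial for $1\le j\le n_H$. Moreover, let $f\in S(\ger c^*)^N$ and $H=\ker\lambda$.
\begin{enumerate}
\item[(i)] If $H$ is odd, then $f\in I_H$ if and only if $T_\lambda^jf$ is a polynomial for $1\le j\le n_H$.
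\item[(ii)] If $H$ is even and not critical, then $f\in I_H$.
\item[(iii)] If $H$ is critical, there is an orthogonal decomposition $\ger c=\ger c'\oplus\ger c''$, where $\ger c'$ consists of the matrices $xA+\xi$ of one of the three models in \ref{models}. In the notation used there, $f\in I_H$ if and only if $f$ is a polynomial, with coefficients in $S(\ger c''^*)$, in the Newton sums
\[
x^{2k}+\tfrac1{\dim U_0}\tr_{E''}\xi^{2k},\qquad 1\le k\le d+1 .
\]
\end{enumerate}
\end{ThB}

The bound $n_H$ is sharp (see \ref{sharp}). Part (iii) is the new phenomenon: outside even type, a wall carrying an even root can impose conditions beyond invariance. Nevertheless, these conditions disappear on further restriction to $\ger a$.

\begin{ThC}
The image of the restriction map $S(\ger p^*)^{\ger k}\to S(\ger a^*)$ is
\[
I(\ger a^*)=\bigl\{f\in S(\ger a^*)^W\bigm|T_\lambda^jf\in S(\ger a^*)\text{ for all odd walls }H=\ker\lambda,\ 1\le j\le n_H\bigr\}.
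\]
Its kernel is the nilradical of $S(\ger p^*)^{\ger k}$. The kernel is zero if and only if the pair is of even type.
\end{ThC}

We now compare these results with earlier work. In group type, the restriction theorem is due to Sergeev \cite{Sergeev}, Kac \cite{KacLaplace} and Gorelik \cite{Gorelik}. In even type, Theorems (B) and (C) reduce to the main result of \cite{AHZ}; see \ref{proportional} for a correction concerning proportional roots. Reif, Sahi and Serganova \cite{RSS} gave another proof for Kac--Moody superalgebras, with generators. The corresponding Harish-Chandra isomorphism was studied by Alldridge \cite{Alldridge} and made explicit by Reif, Sahi, Serganova and Sherman \cite{RSSS}. All of these papers assume even type, which is equivalent to the existence of an Iwasawa decomposition. Sherman \cite{Sherman} analysed the failure of this decomposition. We know of no earlier description of the image without this hypothesis.

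Several ideas below come from elsewhere. Reduction to rank one is classical, and is used in \cite{Alldridge,RSSS}. Our formal extension is a dual version of the radial component map $\gamma_z$ of \cite{AHZ}. Describing an algebra as the largest space of polynomials preserved by a Calogero--Moser operator is familiar from the theory of quasi-invariants; see Berest and Chalykh \cite{BC}. The integrals in \ref{quasi} are those of Bandlow and Musiker \cite{BM}. The main new step is Proposition \ref{core}, which proves such a description over a ring with nilpotents, where one cannot argue at generic points of the singular locus.

Section 2 contains the structure theory and the reduction to a single wall. Section 3.1 proves Proposition \ref{core}, and Section 3.2 treats the three kinds of walls. Theorems (A) and (B) are proved in Section 3.3, and Theorem (C) in Section 3.4. Section 4 gives examples.

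\section{Some basic facts and definitions}

\subsection{Walls}

\begin{Par}
We write $\C[V]=S(V^*)$. Formulae on a super-vector space are written on points with values in a supercommutative algebra, so that no signs appear. Gradients are defined by $b(\nabla f,v)=\partial(v)f$, and the Laplacian is the supertrace of the Hessian. (An odd function is first multiplied by an odd constant.)

Let $\ger m=\ger z_{\ger k}(\ger a)$. The form $b$ is non-degenerate on $\ger m$, $\ger a$ and $\ger c_1$. Since $[\ger m_1,\ger c_1]$ lies in $\ger a$ and is orthogonal to $\ger a$, the space $\ger m_1$ acts trivially on $\ger c$. The Lie algebra of $N$ is $\ger m_0$, so $\C[\ger c]^N\subset\C[\ger c]^{\ger m}$.
\end{Par}

\begin{Par}
Put $\ger u_H=V_H\cap\ger k$ and $\ger q_H=V_H\cap\ger p$, and let $\ger u$, $\ger q$ be their sums over all walls. Then $\ger k=\ger m\oplus\ger u$ and $\ger p=\ger c\oplus\ger q$. The odd part of $\ger q_H$ is symplectic of dimension $2n_H$. For $z\in\ger c$ and $H=\ker\lambda$, the map $\ad z:\ger u_H\to\ger q_H$ is invertible as soon as $\lambda(z)$ is, because the $\ger c_1$-component of $z$ has nilpotent coordinates. Thus $J_H$ is a unit of $\C[\ger c][\lambda^{-1}]$, well defined up to a constant factor.

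The centraliser of $H$ is $\ger g_H=\ger k_H\oplus\ger p_H$, where $\ger k_H=\ger m\oplus\ger u_H$ and $\ger p_H=\ger c\oplus\ger q_H$. It is again a reductive symmetric superpair.

If $H$ is even, we choose $\lambda$ to be an even root. There is $X\in\ger g_0$ of weight $\lambda$ such that $X$, $\theta X$, $A_\lambda$ span a copy of $\ger{sl}(2)$. In particular, $\lambda(A_\lambda)\neq0$. The exponential $w_H\in N$ of a suitable multiple of $X+\theta X$ induces the reflection in $H$.
\end{Par}

\subsection{Perfect ideals and simple pairs}

\begin{Lem}\label{perfect}
Let $\ger s=[\ger s,\ger s]$ be an ideal of $\ger g$. Its centre is $\ger s\cap\ger s^\perp$ and is even. The quotient $\bar{\ger s}$ by the centre is an orthogonal sum of ideals, each a simple Lie algebra or a basic classical simple Lie superalgebra.
\end{Lem}

\begin{proof}
By invariance of $b$, we have $[\ger s,\ger s^\perp]=0$, and the centre is orthogonal to $[\ger s,\ger s]=\ger s$. The ideal $\ger s_0$ of $\ger g_0$ acts semi-simply on $\ger g$. Hence $\ger s_1=[\ger s_0,\ger s_1]$ contains no $\ger s_0$-invariants, and the centre is even.

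The algebra $\bar{\ger s}$ is perfect and carries a non-degenerate invariant form, so its centre is zero. Suppose a minimal ideal $\ger i$ of $\bar{\ger s}$ is degenerate. Then it is isotropic, hence Abelian. The elements of $\ger i_0$ act both semi-simply and nilpotently, so $\ger i_0=0$. It follows that $[\ger i,\bar{\ger s}_1]=0$, and then $[\ger i,\bar{\ger s}_0]=0$ by invariance. This is a contradiction. So every minimal ideal splits off orthogonally and is simple, and Kac's classification \cite{Kac} applies.
\end{proof}

\begin{Lem}\label{list}
Assume that $\ger g$ is simple, $\ger a\ne0$ and $\ger c_1\neq0$. Then $(\ger g,\ger k)$ is one of the following pairs, where $(p-q)(r-s)<0$:
\begin{enumerate}
\item[(i)] $(\ger{sl}(p+q|r+s),\ger s(\ger{gl}(p|r)\oplus\ger{gl}(q|s)))$, modulo the centre of $\ger g$;
\item[(ii)] $(\ger{osp}(p+q|2r+2s),\ger{osp}(p|2r)\oplus\ger{osp}(q|2s))$;
\item[(iii)] $(G(3),\ger{osp}(3|2)\oplus\ger{sl}(2))$.
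\end{enumerate}
In (i) and (ii), $\dim\ger a=\min(p,q)+\min(r,s)$. In (iii), $\ger a$ is a Cartan subalgebra of $G_2$. The algebra $\ger{psl}(2|2)$ does not occur.
\end{Lem}

\begin{proof}
For $\ger{psl}(2|2)$, the form has opposite signs on the two copies of $\ger{sl}(2)$, so $\theta$ preserves both. One of them meets $\ger a$, and a non-zero element of the intersection acts invertibly on $\ger g_1$. Thus $\ger c_1=0$.

In the other cases we use the classification of involutions preserving $b$ \cite{Serganova}, \cite[\S5 and Appendix]{Sherman}. Those with $\ger a\neq0$ give the pairs (i) and (ii) with arbitrary $p,q,r,s$; the pairs with $\ger k=\ger{osp}(m|2n)$ in type $A$; the pairs $(\ger{osp}(2m|2n),\ger{gl}(m|n))$; one further pair for $D(2,1;\alpha)$; three pairs for $F(4)$; and two for $G(3)$. For (i) and (ii), the condition for $\ger c_1\ne0$ is computed in \cite[\S4.1]{AHZ}. In the remaining cases other than $G(3)$, no odd root vanishes on $\ger a$. For $G(3)$, the zero weight space of $\ger a$ in $\ger g_1$ lies in $\ger k$ when $\ger k=D(2,1;3)$, and in $\ger p$ in case (iii).
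\end{proof}

\subsection{Formal extension and the radial Laplacian}

Let $\cK=\C(\ger a)\otimes\bigwedge\ger c_1^*$, and let $\cO_H\subset\cK$ be the subring of functions with no pole along $H$. Let $\Pi$ be the product of all roots of $\ger g:\ger a$. We regard $\cK[[\ger q^*]]$ as the ring of Taylor series along $\ger c$ in $\ger p$.

\begin{Lem}\label{formal}
Every $f\in\cK^{\ger m}$ has a unique $\ger k$-invariant extension $F\in\cK[[\ger q^*]]$. It is determined by
\begin{equation}\label{eq:ext}
F(e^{\ad y}z)=f(z)\qquad(y\in\ger u\text{ formal},\ z\in\ger c).
\end{equation}
If $f\in\C[\ger c][\Pi^{-1}]$, then so are all coefficients of $F$.
\end{Lem}

\begin{proof}
The map $(y,z)\mapsto e^{\ad y}z$ is the identity for $y=0$. Its normal derivative $y\mapsto[y,z]$ is invertible over $\C[\ger c][\Pi^{-1}]$. So it is an isomorphism of formal neighbourhoods over this ring, and \eqref{eq:ext} has a unique solution. Every invariant extension satisfies \eqref{eq:ext}.

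Conversely, the formal group of $\ger k$ factors as $\exp\ger u\cdot\exp\ger m$. Given formal points $v\in\ger k$ and $y\in\ger u$, write $e^ve^y=e^{y'}e^{v'}$ with $y'\in\ger u$ and $v'\in\ger m$. Then $F(e^{\ad v}e^{\ad y}z)=f(e^{\ad v'}z)=f(z)$, so $F$ is invariant.
\end{proof}

The restriction $F_H\in\cK[[\ger q_H^*]]$ of $F$ is the extension of $f$ for the pair $(\ger g_H,\ger k_H)$. We say that $f$ \emph{extends across $H$} if the coefficients of $F_H$ lie in $\cO_H$. By \eqref{eq:ext}, this holds whenever $f$ is the restriction of a $\ger u_H$-invariant polynomial on $\ger p_H$.

\begin{Prop}\label{reduction}
If $f$ extends across $H$, then the coefficients of $F$ lie in $\cO_H$. The restriction map $\C[\ger p]^{\ger k}\to\C[\ger c]^{\ger m}$ is injective, and its image consists of the polynomials which extend across every wall.
\end{Prop}

\begin{proof}
Let $\ger u^H$ and $\ger q^H$ be the sums of the $\ger u_{H'}$ and $\ger q_{H'}$ over $H'\neq H$. For $z\in\ger p_H$, the map $\ad z:\ger u^H\to\ger q^H$ is invertible over $\cO_H[[\ger q_H^*]]$. Hence $(y,z)\mapsto e^{\ad y}z$, for $y\in\ger u^H$ and $z\in\ger p_H$, is an isomorphism of formal neighbourhoods over this ring. Since $F(e^{\ad y}z)=F_H(z)$, the first assertion follows.

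Injectivity is the uniqueness in Lemma \ref{formal}, and elements of the image clearly extend across every wall. Conversely, let the polynomial $f$ extend across every wall. The coefficients of $F$ lie in $\C[\ger c][\Pi^{-1}]\cap\bigcap_H\cO_H=\C[\ger c]$. By homogeneity of \eqref{eq:ext}, the coefficients of order $k$ have degree at most $\deg f-k$. So $F$ is a polynomial.
\end{proof}

\begin{Lem}\label{radial}
For $f\in\cK^{\ger m}$, we have $(\Delta_{\ger p}F)|_{\ger c}=Lf$ and $(\Delta_{\ger p_H}F_H)|_{\ger c}=L_Hf$. If $f$ extends across $H$, then $L^jf$ and $L_H^jf$ lie in $\cO_H$ for all $j$.
\end{Lem}

\begin{proof}
At $z\in\ger c$, the gradient of $F$ is orthogonal to $[\ger u,z]=\ger q$, so it equals $\nabla f(z)$. Differentiating the equivariance of $\nabla F$ shows that the Hessian sends $[y,z]$ to $[y,\nabla f(z)]$. On $\ger q_H$, the Hessian is therefore $\ad(\nabla f)(\ad z)^{-1}$. The supertrace of this operator is the derivative of $\log J_H$ in the direction $\nabla f$. This proves both formulae.

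The Laplacians preserve invariance, so the formulae can be iterated. The last assertion then follows from Proposition \ref{reduction}.
\end{proof}

\begin{Par}\label{others}
We have $L=L_H+\nabla\log J^H$, where $J^H=\prod_{H'\neq H}J_{H'}$. The function $J^H$ is a unit of $\cO_H$ and extends across $H$. Indeed, it is the restriction of $\Ber(\ad z:\ger u^H\to\ger q^H)$, $z\in\ger p_H$. This Berezinian is $\ger k_H$-invariant, because $\ger k_H$ preserves non-degenerate forms on $\ger u^H$ and $\ger q^H$ and so acts with supertrace zero. For an even wall, $J^H$ is thus also fixed by $w_H$.
\end{Par}

\section{Chevalley's restriction theorem}

\subsection{Symmetric polynomials over an Artinian ring}

\begin{Par}\label{notation}
Fix integers $d,e\ge1$, a real number $\kappa>0$, and $\alpha\in\C$. Put
\[
Z=\C[t_0,\dots,t_d]^{\ger S_{d+1}},\qquad P=\C[t_1,\dots,t_d]^{\ger S_d},\qquad B=P[t_0]=Z[t_0],
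\]
and $\chi(u)=\prod_{i=1}^d(u-t_i)$. The operator
\[
\cL=\sum_{i=0}^d(t_i\partial_i^2+\alpha\partial_i)+2\kappa\sum_{0\le i<j\le d}\frac{t_i\partial_i-t_j\partial_j}{t_i-t_j}
\]
preserves $Z$ and $B'=B[\chi(t_0)^{-1}]$.

Let $\cI\subset P$ be the ideal generated by the coefficients of $u^r$, $r>e$, in $\prod_{i=1}^d(1-t_iu)^{-\kappa}$, and let $\cA=P/\cI$. We shall see that $\cA$ is finite-dimensional. (For $\kappa=1$ it is the cohomology ring of a Grassmannian.) Since $\chi(t_0)$ becomes $t_0^d$ plus a nilpotent element, reduction modulo $\cI$ extends to a homomorphism $\pi:B'\to\cA[t_0^{\pm1}]$.
\end{Par}

\begin{Prop}\label{core}
Assume that $\cL$ preserves $\ker\pi$, and let $f\in B$. Then $\pi(f)\in\pi(Z)$ if and only if $\pi(\cL^jf)\in\cA[t_0]$ for $j=1,\dots,e$. The conditions for $j\le e-1$ do not suffice.
\end{Prop}

The proof compares two codimensions, and needs some preparation. Write $t=t_1$, and put
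\[
R=\C[t]\otimes\C[t_2,\dots,t_d]^{\ger S_{d-1}},\qquad\gamma=\chi'(t)=\prod\nolimits_{j\geq2}(t-t_j).
\]
Setting $t_0=t$ identifies $B/(\chi(t_0))$ with $R$. For $0\le k\le e$, let $\cI_k\subset R$ be generated by the coefficients of $u^r$, $r>e-k$, in
\[
G_k(u)=(1-tu)^{-k}\prod\nolimits_{i=1}^d(1-t_iu)^{-\kappa}.
\]
Thus $\cI_0=\cI R$.

\begin{Lem}\label{linkage}
The ideals $\cI$ and $\cI_k$ are complete intersections, with
\[
\dim\cA=\tbinom{d+e}d,\qquad\dim R/\cI_k=d\tbinom{d+e-k}d .
\]
The socle of $\cA$ is its component of degree $de$. Moreover, $(\cI_k:t\gamma)=\cI_{k+1}$ for $0\le k<e$.
\end{Lem}

\begin{proof}
Consider $G(u)=\prod_{i=1}^d(1-t_iu)^{-\kappa_i}=\sum h_ru^r$ with all $\kappa_i>0$. It satisfies $CG'=DG$, where
\[
C=\prod_i(1-t_iu)=\sum_{i=0}^dc_iu^i,\qquad D=\sum_i\kappa_it_i\prod_{j\ne i}(1-t_ju)=\sum_{i=1}^{d}c_i'u^{i-1}.
\]
Comparing coefficients, we get
\begin{equation}\label{eq:rec}
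nh_n=-\sum\nolimits_{i=1}^d\bigl((n-i)c_i-c_i'\bigr)h_{n-i}.
\end{equation}
So for $m\geq1$, the elements $h_m,\dots,h_{m+d-1}$ generate the ideal of all $h_r$, $r\ge m$. At a common zero of these elements, $G$ is a polynomial. As the $\kappa_i$ are positive, this forces all $t_i=0$. Hence they form a regular sequence. The dimensions and the socle degree are now read off from the degrees of the generators.

Take $G=G_{k+1}$ and $m=e-k$, so that $\kappa_1=\kappa+k+1$. Then $\cI_{k+1}$ is generated by $h_m,\dots,h_{m+d-1}$, and $\cI_k$ by the $h_r-th_{r-1}$ for $m+1\le r\le m+d$. Express the second sequence in terms of the first, using \eqref{eq:rec} with $n=m+d$. The transition matrix is a companion matrix minus $t$, so up to the factor $\pm1/n$ its determinant is
\begin{align*}
nt^d+\sum\nolimits_{i=1}^d\bigl((n-i)c_i-c'_i\bigr)t^{d-i}&=nt^dC(t^{-1})-t^{d-1}\bigl(C'(t^{-1})+D(t^{-1})\bigr)\\
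&=(1-\kappa_1)\,t\gamma .
\end{align*}
Here $1-\kappa_1\neq0$. Now apply Wiebe's lemma \cite{Wiebe}: if $(a)\subset(a')$ are ideals generated by homogeneous regular sequences of maximal length in a graded polynomial ring, and $a=Ma'$, then $((a):\det M)=(a')$.
\end{proof}

\begin{Lem}\label{upper}
The codimension of $\pi(Z)$ in $\cA[t_0]$ is at most $d\binom{d+e}{d+1}$.
\end{Lem}

\begin{proof}
Let $P_\mu\in P$ be the Jack polynomials with parameter $1/\kappa$ \cite[VI.10]{Macdonald}. The generators of $\cI$ are multiples of the $P_{(r)}$, $r>e$. By the Pieri rule, $\cI$ lies in the span of the $P_\mu$ with $\mu_1>e$, and the two spaces agree because they have the same codimension. The $P_\mu$ are unitriangular in the monomial symmetric polynomials $m_\mu$ for the dominance order. Hence the $m_\mu$ with $\mu_1\le e$ form a basis of $\cA$.

If $k\ge\mu_1$, then $m_{(k,\mu)}\in Z$ equals $t_0^km_\mu$ plus terms of lower degree in $t_0$. By induction on $k$, the quotient $\cA[t_0]/\pi(Z)$ is spanned by the $t_0^km_\mu$ with $k<\mu_1\le e$. Their number is $\sum_{j=1}^ej\binom{j+d-1}{d-1}=d\binom{d+e}{d+1}$.
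\end{proof}

\begin{Par}\label{quasi}
Let $\sigma$ exchange $t_0$ and $t_1$, and put $v=t_0-t_1$. Define
\[
B_k=\{f\in B\mid v^{2k+1}\text{ divides }f-\sigma f\},\qquad
\varphi_k(f)=\frac{f-\sigma f}{v^{2k+1}}\Big|_{v=0}\in R\quad(f\in B_k).
\]
Then $B_0=B$, and $\ker\varphi_k=B_{k+1}$ because $f-\sigma f$ is odd in $v$. We need three facts.

First, for $f\in B$, the function $\chi(t_0)\cL f$ lies in $B$, and its value at $t_0=t$ is $2\kappa\,t\gamma\,\varphi_0(f)$. Since $\cA[t_0]/(\chi(t_0))=R/\cI_0$, it follows that
\begin{equation}\label{eq:first}
\pi(\cL f)\in\cA[t_0]\iff t\gamma\,\varphi_0(f)\in\cI_0 .
\end{equation}
It also follows that $\cL B_1\subset B$.

Second, $\cL$ commutes with $\sigma$, and for a polynomial $g$ we have
\[
\cL(v^ng)=2n(n-1+2\kappa)\,t\,v^{n-2}g+O(v^{n-1}).
\]
Applying this to $f-\sigma f$, we find for $k\ge1$ that $\cL B_k\subset B_{k-1}$ and
\begin{equation}\label{eq:second}
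\varphi_{k-1}(\cL f)=2(2k+1)(2k+2\kappa)\,t\,\varphi_k(f)\qquad(f\in B_k).
\end{equation}

Third, $\varphi_k(B_k)\supset\gamma^kR$. To see this, let $\rho\in Z[u]$ and put
\[
f=\int_0^{t_0}\rho(u)\prod\nolimits_{i=0}^d(u-t_i)^k\,du\in Z[t_0]=B .
\]
Then $f-\sigma f$ is the same integral taken from $t_1$ to $t_0$. So $f\in B_k$, and
\[
\varphi_k(f)=(-1)^k\tfrac{k!^2}{(2k+1)!}\,\gamma^k\,\rho(t)|_{t_0=t}.
\]
Every element of $R$ has the form $\rho(t)|_{t_0=t}$, since $R$ is generated by $t$ and the restrictions of the power sums in $Z$.
\end{Par}

\begin{proof}[Proof of Proposition \ref{core}]
Let $M$ be the space of $f\in B$ satisfying the $e$ conditions. By the assumption, $M$ contains $Z+\cI B$. For $0\le k<e$, define
\[
\psi_k:B_k\to R/\cI_0,\qquad\psi_k(f)=t^{k+1}\gamma\,\varphi_k(f).
\]
This map vanishes on $B_{k+1}$. By \eqref{eq:second} and by \eqref{eq:first} applied to $\cL^kf$, it also vanishes on $B_k\cap M$. Its image contains the ideal generated by $(t\gamma)^{k+1}$, which is isomorphic to $R/\cI_{k+1}$ by Lemma \ref{linkage}. Filtering $B/M$ by the images of the $B_k$, we obtain
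\[
\dim B/M\ \ge\ \sum_{k=0}^{e-1}\dim R/\cI_{k+1}=d\sum_{j=0}^{e-1}\binom{d+j}d=d\binom{d+e}{d+1}.
\]
By Lemma \ref{upper}, $M=Z+\cI B$.

Finally, all elements of $B_{e-1}$ satisfy the first $e-1$ conditions. They do not all lie in $M$, since $\psi_{e-1}\neq0$.
\end{proof}

\subsection{The three kinds of walls}

Fix a wall $H=\ker\lambda$. Let $\mathcal F_H$ be the space of polynomials on $\ger c$ invariant under $\ger m$ and, if $H$ is even, under $w_H$. We shall define a grading of $\C[\ger c]$ which preserves $\mathcal F_H$ and gives $\lambda$ degree one. Expanding in Laurent series in $\lambda$, we may then speak of homogeneous components of elements of $\cK$. We shall also define an operator $L^\flat$, homogeneous of negative degree, with the following properties.
\begin{enumerate}
\item[(a)] The operators $L-L^\flat$ and $L_H-L^\flat$ do not lower degrees.
\item[(b)] Let $f\in\mathcal F_H$ be homogeneous, with $(L^\flat)^jf$ polynomial for $1\le j\le n_H$. Then $f$ satisfies the explicit condition stated for $H$ in Theorem (B).
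\item[(c)] Every $f\in\mathcal F_H$ satisfying that explicit condition extends across $H$.
\end{enumerate}
For a non-critical even wall, the explicit condition is empty.

\begin{Par}[Odd walls]\label{odd}
Here $V_H$ has no even part, so $[\ger c_1,V_H]=0$ and $[V_H,V_H]$ centralises $\ger a$. Choose $h_0\in\ger a$ with $\lambda(h_0)=1$. We take $h_0$ proportional to $A_\lambda$ if $\lambda(A_\lambda)\ne0$, and isotropic otherwise. For $y\in\ger u_H$, put $\eta=[h_0,y]$. For $z\in\ger c$ and $\zeta\in\ger q_H$, the invariance of $b$ gives
\[
[y,z+\zeta]=-\lambda(z)\eta+b(\zeta,\eta)A_\lambda .
\]
The following series is annihilated by all these vector fields, so it is the extension of $f\in\cK^{\ger m}$:
\begin{equation}\label{eq:odd}
F_H(z+\zeta)=\sum_{j=0}^{n_H}\frac{b(\zeta,\zeta)^j}{2^jj!}\,(T_\lambda^jf)(z).
\end{equation}
Note that $b(\zeta,\zeta)^j\neq0$ exactly for $j\le n_H$. This proves (c).

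Grade by the degree in $\lambda$ with respect to $\ger c=\C h_0\oplus(H\oplus\ger c_1)$. The function $J_H$ is a multiple of $\lambda^{-2n_H}$, so $L_H=\Delta_{\ger c}-2n_HT_\lambda$. Writing $\partial=\partial(h_0)$, its component of lowest degree is
\[
L^\flat=\begin{cases}\lambda(A_\lambda)\,(\partial^2-2n_H\lambda^{-1}\partial)&\text{if }\lambda(A_\lambda)\ne0,\\ 2(\partial-n_H\lambda^{-1})\,\partial(A_\lambda)&\text{if }\lambda(A_\lambda)=0,\end{cases}
\]
and the rest has degree zero. By \ref{others} and \eqref{eq:odd}, $T_\lambda J^H\in\cO_H$. So the regular vector field $\nabla\log J^H$ maps $\lambda$ into $\lambda\cO_H$, and does not lower degrees. This proves (a).

Let $f=\lambda^\nu g$ with $g\in\C[H\oplus\ger c_1]$ non-zero. In the anisotropic case, $L^\flat f$ is a non-zero constant times $\nu(\nu-1-2n_H)\lambda^{\nu-2}g$. The hypothesis of (b) thus forces $\nu$ to be even or larger than $2n_H$. In the isotropic case,
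\[
(L^\flat)^jf=2^j\prod\nolimits_{i=0}^{j-1}(\nu-n_H-i)\cdot\lambda^{\nu-j}\partial(A_\lambda)^jg ,
\]
and the hypothesis forces $\nu\ge n_H$ or $\partial(A_\lambda)^{\nu+1}g=0$. In both cases, $T_\lambda^jf$ is a polynomial for $j\le n_H$. This proves (b).
\end{Par}

\begin{Par}[Even walls]\label{even}
Let $\ger s=V_H+[V_H,V_H]$, a $\theta$-stable ideal of $\ger g_H$. Its orthogonal $\ger s^\perp$ in $\ger g_H$ is the centraliser of $V_H$ in $\ger m\oplus\ger c$. Hence $\ger s^\perp\cap\ger a=H$ and $\ger s\cap\ger a=\C A_\lambda$. As $V_H=[A_\lambda,V_H]$, the ideal $\ger s$ is perfect. By Lemma \ref{perfect} its centre is even, so it meets $\ger p$ in $\C A_\lambda\cap H=0$. We obtain orthogonal decompositions
\[
\ger p_H=\ger p'\oplus\ger c'',\qquad\ger c=\ger c'\oplus\ger c'',
\]
where $\ger p'=\ger p\cap\ger s$, $\ger c'=\ger c\cap\ger s$ and $\ger c''=\ger p\cap\ger s^\perp$. The algebra $\ger k\cap\ger s$, which contains $\ger u_H$, acts trivially on $\ger c''$, and so does $w_H$. The wall is critical if and only if $\ger c'_1\ne0$.

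Grade by the degree on $\ger c'$. Let $L^\flat=\Delta_{\ger c'}+\nabla\log J_H$, the radial part of $\Delta_{\ger p'}$. It has degree $-2$, and $L_H=L^\flat+\Delta_{\ger c''}$. Let $\mathcal F'$ be the algebra of polynomials on $\ger c'$ invariant under $\ger m_0\cap\ger s$ and $w_H$. Then $\mathcal F_H\subset\mathcal F'\otimes\C[\ger c'']$.

We shall see that $\mathcal F'$ has only components of even degree. Granting this, \ref{others} shows that $\log J^H$ has no component of degree one. So $\nabla\log J^H$ does not lower degrees, and (a) holds.

If $H$ is not critical, then $\ger c'=\C A_\lambda$ and $\mathcal F'=\C[\lambda^2]$. Since $\lambda^2$ is the restriction of a multiple of the quadratic form of $\ger p'$, (c) holds. There is nothing to prove for (b).
\end{Par}

\begin{Par}[Critical walls]\label{models}
The element $A_\lambda$ has a non-zero component in each simple ideal of $\bar{\ger s}$, and its centraliser in $\ger p'_0$ is $\C A_\lambda$. So $\theta$ permutes these ideals transitively. If there were two, the pair would be of group type and $\ger c'_1$ would vanish. Hence $\bar{\ger s}$ is simple, and we are in case (i) or (ii) of Lemma \ref{list} with a one-dimensional Cartan subspace.

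Up to a change of parity, the defining module is then $U\oplus E$, with $\theta$ given by conjugation with $1_U\oplus(-1_E)$. For some $d,e\ge1$, we have one of the following three models.
\[
\begin{array}{c|c|c|c|c}
\bar{\ger s}&U&E&\text{form on }U\oplus E&\kappa\\\hline
\ger{osp}(d+2|2e)&\C^{1|2e}&\C^{d+1}&\text{supersymmetric}&1/2\\
\ger{sl}(d+2|e)/\text{centre}&\C^{1|e}&\C^{d+1}&\text{none}&1\\
\ger{osp}(e|2d+4)&\C^{2|e}&\C^{2d+2}&\text{super-skew}&2
\end{array}
\]
The space $\ger p'$ consists of the off-diagonal matrices. Write $E=E'\oplus E''$, where $\dim E'=\dim U_0$. The elements of $\ger c'$ are $z=xA+\xi$. Here $A$ exchanges $U_0$ and $E'$, has square one on $U_0\oplus E'$, and vanishes on $U_1\oplus E''$. The odd matrix $\xi$ exchanges $U_1$ and $E''$ and vanishes on $U_0\oplus E'$. In all three models, $\dim\ger c'_1=2de$ and $n_H=e$.

For $z\in\ger p'$, let $Y=z^2|_E$. This matrix is respectively symmetric, arbitrary, or self-adjoint for a symplectic form. Write its characteristic polynomial as $\prod_{i=0}^d(u-t_i)^{\dim U_0}$. The symmetric polynomials in the $t_i$ are invariant polynomials in $z$, so we obtain a homomorphism
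\[
Z\to\C[\ger p']^{\ger k\cap\ger s}.
\]
Rescaling $b$ only rescales $L^\flat$, so we may assume $b(z,z)=\sum t_i$ on $\ger p'$. On $\ger c'$ we have $Y=x^2\oplus\xi^2|_{E''}$. The restriction $Z\to\C[\ger c']$ therefore extends to $B=Z[t_0]$. It sends $t_0$ to $x^2$, and $P$ to the corresponding invariants of $\xi^2|_{E''}$. Its image lies in $\mathcal F'$, because $x^2$ and the image of $Z$ do.
\end{Par}

\begin{Lem}\label{identify}
The map $B\to\C[\ger c']$ induces an isomorphism $\cA[t_0]\cong\mathcal F'$. Under this identification, $L^\flat\circ\pi=4\,\pi\circ\cL$ on $B'$, where $\alpha=-e-\kappa(d-1)$.
\end{Lem}

\begin{proof}
The entries of $\xi$ are odd, so $\tr_{E''}\xi^{2k}=-\tr_{U_1}\xi^{2k}$. Equivalently,
\[
\det\nolimits_{E''}(1-u\xi^2)^{-1}=\det\nolimits_{U_1}(1-u\xi^2).
\]
In the first model, $\xi^2|_{U_1}$ is self-adjoint for a symplectic form, so the right side is the square of a polynomial of degree at most $e$. In the other two, it has degree at most $e$. In each case, $\prod_{i\ge1}(1-t_iu)^{-\kappa}$ becomes a polynomial of degree at most $e$. Hence $P\to\bigwedge\ger c_1'^*$ factors through $\cA$. The socle of $\cA$ survives, since $(t_1+\dots+t_d)^{de}$ maps to $b(\xi,\xi)^{de}\ne0$. So the map from $\cA$ is injective.

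The action of $\ger m_0\cap\ger s$ on $\ger c'_1$ contains that of $\ger{so}(d)\oplus\ger{sp}(2e)$, of $\ger{gl}(d)\oplus\ger{gl}(e)$, or of $\ger{sp}(2d)\oplus\ger{so}(e)$, respectively. (In the second model, the supertrace condition can be met by a scalar on $U_0\oplus E'$.) To count invariants, we use the skew Cauchy formula $\bigwedge(V\otimes V')=\bigoplus_\nu S_\nu V\otimes S_{\nu^t}V'$ and the following classical facts \cite{Howe}. A non-zero Schur module $S_\nu V$ has one $\ger{sp}(V)$-invariant if all columns of $\nu$ are even, and none otherwise. It has exactly one $\ger{so}(V)$-invariant if all rows of $\nu$ are even.

In the first and third models, the invariants are thus indexed by the partitions in a $d\times e$ rectangle, with the length of each row, respectively each column, doubled. In the second model, Schur's lemma gives one invariant for each partition in that rectangle. So the space of invariants has dimension at most $\binom{d+e}d=\dim\cA$, and it equals $\cA$. The element $w_H$ fixes $\cA$ and changes the sign of $x$. This proves $\mathcal F'=\cA[t_0]$.

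Next, let $g$ be a polynomial in $Y$, with coordinates $Y_a$. By the chain rule,
\[
\Delta_{\ger p'}\,g(Y)=\sum\nolimits_{a,a'}b(\nabla Y_a,\nabla Y_{a'})\,\partial_a\partial_{a'}g+\sum\nolimits_a(\Delta_{\ger p'}Y_a)\,\partial_ag .
\]
Here $b(\nabla Y_a,\nabla Y_{a'})$ is a linear function of $Y$ which does not depend on $U$, and $\Delta_{\ger p'}Y_a$ is a constant proportional to $\sdim U$. Thus the induced operator on $Z$ depends on $U$ only through $n=\sdim U/\dim U_0$, and it does so affinely.

To compute it, we replace $U$ by a large purely even space, of dimension $n$, $n$ or $2n$ in the three models. We then have the ordinary symmetric pair of real, complex or quaternionic $n\times(d+1)$ matrices. Its roots $x_i\pm x_j$, $x_i$, $2x_i$ have multiplicities $2\kappa$, $2\kappa(n-d-1)$, $2\kappa-1$. In the variables $t_i=x_i^2$, its radial Laplacian is $4\cL$ with $\alpha=\kappa(n-d)$. Substituting $n=1-2e$, $1-e$, $1-e/2$ gives the stated value of $\alpha$.

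By Lemma \ref{radial}, the differential operator $L^\flat\circ\pi-4\pi\circ\cL$ from $B'$ to $\C[\ger c'][x^{-1}]$ therefore vanishes on $Z$. But $B'$ is \'etale over $Z$: it is obtained by adjoining the root $t_0$ of $\prod_{i=0}^d(u-t_i)$ and inverting the derivative $\chi(t_0)$. Hence the operator vanishes on $B'$.
\end{proof}

\begin{Par}
Lemma \ref{identify} shows that $\mathcal F'$ has only components of even degree, which completes the proof of (a). It also shows that $\cL$ preserves $\ker\pi$. The algebra $\pi(Z)$ is generated by the Newton sums of Theorem (B)(iii), so the explicit condition says that $f\in\pi(Z)\otimes\C[\ger c'']$. Property (b) is now Proposition \ref{core}, applied to each coefficient with respect to a basis of $\C[\ger c'']$. Property (c) holds because $Z$ maps to $\C[\ger p']^{\ger k\cap\ger s}$.
\end{Par}

\subsection{Proof of Theorems (A) and (B)}

\begin{proof}
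Injectivity was shown in Proposition \ref{reduction}. The elements of $I(\ger c^*)$ are $N$-invariant. By Lemma \ref{radial}, $I(\ger c^*)$ is stable under $L$ and is contained in every $I_H$.

Conversely, let $f\in\C[\ger c]^N$, fix a wall $H$, and let $D$ denote either $L$ or $L_H$. Assume that $D^jf$ is a polynomial for $1\le j\le n_H$. Write $f=\sum f_\nu$ in the grading of Section 3.2, so that $f_\nu\in\mathcal F_H$. We claim that each $f_\nu$ satisfies the explicit condition for $H$.

Suppose this is known in degrees below $\nu$. By (c), the sum $f_{<\nu}$ of the lower components extends across $H$. By Lemma \ref{radial}, it follows that
\[
D^j(f-f_{<\nu})\in\cO_H\qquad(1\le j\le n_H).
\]
By (a), the component of this function of degree $\nu+j\deg L^\flat$ is $(L^\flat)^jf_\nu$. So $(L^\flat)^jf_\nu$ has no pole along $H$, and is a polynomial. Now (b) proves the claim.

Thus $f$ satisfies the explicit condition for $H$, and by (c) it extends across $H$. Together with Proposition \ref{reduction}, this proves Theorem (A) and the equality $I(\ger c^*)=\bigcap_HI_H$. It also proves the `only if' parts of (i) and (iii). Conversely, if $f$ satisfies the explicit condition, then it extends across $H$. The functions $L_H^jf$ then lie in $\cO_H\cap\C[\ger c][\lambda^{-1}]=\C[\ger c]$, so $f\in I_H$.
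\end{proof}

\subsection{Proof of Theorem (C)}

\begin{Par}[The kernel]
The algebra $I(\ger c^*)$ lies in $\C[\ger a]\otimes\bigwedge\ger c_1^*$, so the kernel of restriction to $\ger a$ is its nilradical. It is zero if $\ger c_1=0$. Otherwise, $\omega=b(\xi,\xi)$, $\xi\in\ger c_1$, is a non-zero $N$-invariant. The polynomial $\Pi$ is $N$-invariant too, and $L$ has coefficients in $\C[\ger c][\Pi^{-1}]$. For large $m$, the function $\Pi^m\omega$ therefore satisfies the finitely many conditions of Theorem (A). It is a non-zero element of the kernel.

The operators $T_\lambda$ commute with restriction to $\ger a$, so the image lies in $I(\ger a^*)$ by Theorem (B). It remains to prove surjectivity. We first split off the part of $\ger p$ which carries the critical walls.
\end{Par}

\begin{Par}
Let $H$ be critical, and let $\ger r$ be the ideal of $\ger g$ generated by the algebra $\ger s$ of \ref{even}. It is perfect and $\theta$-stable. We claim that $\bar{\ger r}$ is simple. By Lemma \ref{perfect}, $\ger r$ is a sum of commuting perfect ideals of $\ger g$, one for each simple ideal of $\bar{\ger r}$. Each of them meets $V_H$, because $V_H$ generates $\ger r$. The intersections generate commuting non-central ideals of $\ger s$. Since $\bar{\ger s}$ is simple, there is only one.

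Next, the centre of $\ger r$ lies in $\ger k$. It is even and is an Abelian ideal of $\ger g_0$, so it lies in $\ger z(\ger g_0)$. Suppose it contains some $v\in\ger p$, $v\neq0$. Choose $h\in\ger z(\ger g_0)\cap\ger p\subset\ger a$ with $b(h,v)\ne0$. As $v\in[\ger r,\ger r]$, the element $h$ does not centralise $\ger r$. So $\ad h$ induces a non-zero semi-simple derivation of $\bar{\ger r}$ which vanishes on $\bar{\ger r}_0$.

Let $Q\subset\bar{\ger r}_1$ be the image of this derivation. By weights, $Q$ commutes with the odd part of the kernel, so $Q+[Q,Q]$ is a non-zero ideal. Hence $Q=\bar{\ger r}_1$, and $\ad h$ is invertible on $\ger r_1$. This contradicts $\ger c_1\cap\ger r\ne0$.
\end{Par}

\begin{Par}
Let $\ger r^1,\dots,\ger r^n$ be the distinct ideals obtained in this way. Being perfect and simple modulo their centres, they commute with each other and are orthogonal. By the previous paragraph, each $\ger p^i=\ger p\cap\ger r^i$ is non-degenerate. This gives an orthogonal decomposition of $\ger k$-modules
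\[
\ger p=\ger p^0\oplus\ger p^1\oplus\dots\oplus\ger p^n,\qquad[\ger p^i,\ger p^j]=0\quad(i\neq j).
\]
It is stable under $(\ad h)^2$ for $h\in\ger a$. So $\ger a=\bigoplus\ger a^i$ with $\ger a^i=\ger a\cap\ger p^i$, and each root is non-zero on exactly one $\ger a^i$. Consequently, $I(\ger a^*)=\bigotimes_iI((\ger a^i)^*)$, and it suffices to lift each factor.

No critical wall comes from a root which is non-zero on $\ger a^0$. Hence an element of $I((\ger a^0)^*)$, pulled back by the projection $\ger c\to\ger a^0$, satisfies all conditions of Theorem (B).

For $i\ge1$, the pair $\bar{\ger r}^i$ appears in Lemma \ref{list}, with Cartan subspace $\ger a^i$. In cases (i) and (ii), take coordinates $x_j,y_l$ on $\ger a^i$ as in \cite[\S4.1]{AHZ}. Since $p\ne q$ and $r\ne s$, the Weyl group consists of all signed permutations of the $x_j$ and of the $y_l$. The odd walls are $x_j=\pm y_l$, and have $n_H=1$. The form is proportional to $\sum x_j^2-\varepsilon\sum y_l^2$, where $\varepsilon=1$ in case (i) and $\varepsilon=2$ in case (ii).

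In the variables $X_j=x_j^2$ and $Y_l=y_l^2$, the algebra $I((\ger a^i)^*)$ thus consists of the separately symmetric polynomials $f$ with
\[
(\partial_{X_j}+\varepsilon^{-1}\partial_{Y_l})f=0\quad\text{on }X_j=Y_l .
\]
By a theorem of Sergeev and Veselov \cite[Theorem 2]{SV}, this algebra is generated by the sums $\sum X_j^k-\varepsilon\sum Y_l^k$, $k\geq1$, whenever $\varepsilon>0$. These sums are multiples of the restrictions of $\str z^{2k}$, $z\in\ger p^i$, taken in the defining module. The supertraces are $\ger k$-invariant, because all derivations of $\bar{\ger r}^i$ are commutators with matrices \cite[\S5.1]{Kac}.

In case (iii), all derivations are inner. Let $\pm\delta\pm\varepsilon_j$, $j=1,2,3$, be the isotropic roots of $G(3)$. The polynomial $\prod_j(\delta^2-\varepsilon_j^2)$ on a Cartan subalgebra satisfies the conditions of Theorem (B) for the pair of group type, so it extends to an invariant on $G(3)$. Its restriction to $\ger a^i$ is $-(\varepsilon_1\varepsilon_2\varepsilon_3)^2$. Together with the quadratic form, this generates the invariants of the Weyl group of $G_2$. The proof of Theorem (C) is complete.\qed
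\end{Par}

\section{Examples}

\subsection{Scope and sharpness of the conditions}

\begin{Par}\label{sharp}
For each model in \ref{models}, and all $d,e\geq1$, the number $n_H=e$ of conditions cannot be lowered, by the last assertion of Proposition \ref{core}. The same holds on odd walls, by the formulae in \ref{odd}.

The proof of Proposition \ref{core} also shows that the spanning set in Lemma \ref{upper} is a basis. So for each of the three models, the Hilbert series of the invariants is
\[
\frac1{1-\tau^2}\sum\nolimits_{\mu}\tau^{2|\mu|+2\mu_1},
\]
where $\mu$ runs over the partitions in a $d\times e$ rectangle.
\end{Par}

\begin{Par}\label{proportional}
Let $H=\ker\lambda$ be odd. If $\lambda(A_\lambda)=0$, then $T_\lambda^j=\lambda^{-j}\partial(A_\lambda)^j$. If $\lambda(A_\lambda)\ne0$, the conditions in Theorem (B)(i) say that $\partial(A_\lambda)^kf$ vanishes on $\lambda=0$ for all odd $k<2n_H$. These are the conditions of \cite{AHZ}, except that the multiplicities of proportional roots must be added.

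This makes a difference even in group type. Consider the Lie superalgebra $\C h\oplus V\oplus\C c$. Here $c$ is central, $V$ is odd symplectic of dimension four with $h$-weights $\pm1,\pm2$, and $[v,v']=b([h,v],v')c$. The even vectors $h,c$ are isotropic, with $b(h,c)=1$. The associated pair of group type has a single wall, with $n_H=2$, although each root has multiplicity two. In the coordinates $\lambda,\mu$ dual to $h,c$, the polynomial $\lambda\mu^2$ satisfies the condition for $j=1$ but not that for $j=2$. So it is not the restriction of an invariant.
\end{Par}

\begin{Par}
Lemma \ref{formal} and Proposition \ref{reduction} do not use the form $b$. They reduce the restriction problem to single walls for any involution of a Lie superalgebra which is semi-simple over its even part. The explicit conditions in Theorems (A)--(C) do use $b$. We do not determine their analogues for the queer and periplectic series, or for involutions which do not preserve $b$.
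\end{Par}

\subsection{The exceptional pair $(G(3),\ger{osp}(3|2)\oplus\ger{sl}(2))$}

\begin{Par}
Here $\ger c_1=\C^2$ is the standard module of $\ger m_0=\ger{sl}(2)$. Thus $\C[\ger c]^N$ consists of the functions $f=f_0+\omega f_1$ with $f_0,f_1\in\C[\ger a]^W$, where $\omega=b(\xi,\xi)$ and $\omega^2=0$. There are no odd walls, and the long roots of $G_2$ impose no conditions. The walls of the short roots are critical, of the first model with $d=e=1$.

Let $x$ be the coordinate of unit length normal to a short wall. Since $\pi(Z)$ is spanned by $1$, by $t_0+t_1$, and by all elements of higher degree, Theorem (B) gives the single condition
\[
f_1=\frac{\partial f_0}{\partial(x^2)}\qquad\text{on }x=0 .
\]
Hence the nilradical is $\omega(\varepsilon_1\varepsilon_2\varepsilon_3)^2\,\C[\ger a]^W$. By Theorem (C), the quotient by the nilradical is $\C[\ger a]^W$, a polynomial ring on generators of degrees $2$ and $6$. Lifting these generators, we conclude that
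\[
S(\ger p^*)^{\ger k}\cong\C[p_2,p_6,p_8]/(p_8^2),
\]
where $p_k$ has degree $k$ and $p_8|_{\ger c}=\omega(\varepsilon_1\varepsilon_2\varepsilon_3)^2$.
\end{Par}

\end{document}
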